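\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gi}{S_{\mathrm{in}}}
\newcommand{\Go}{S_{\mathrm{out}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Time-dependent metrics in fractional diffusion]{Determination of time-dependent Riemannian metrics in time fractional diffusion equations}
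\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a fractional diffusion equation of irrational order $\alpha\in(0,1)$ on a compact manifold with boundary. The metric and all the lower order coefficients depend on time, with Gevrey regularity of order less than $3/(2\alpha)$. We prove that the partial Dirichlet-to-Neumann map determines, at each instant and for every value of the spectral parameter, the partial Dirichlet-to-Neumann map of the elliptic operator frozen at that instant. It follows that measurements on an arbitrarily small part of the boundary determine the evolving manifold at each time up to isometry, and its weight and potential up to gauge. There is no assumption on the geometry or on the size of the variations. The same statements are false for the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}

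Let $M$ be a smooth compact connected manifold of dimension $d\geq2$ with nonempty boundary. Fix $T>0$ and $\alpha\in(0,1)$. A medium which changes with time is described by a family of operators
$$
A(t)=-\Delta_{g(t)}+X(t)+q(t),\qquad t\in[0,T],
$$
where $g(t)$ is a Riemannian metric, $X(t)$ a vector field and $q(t)$ a function, all smooth on $[0,T]\times M$. The main example is
\begin{equation}\label{weighted}
A(t)=-\Delta_{g(t),\mu(t)}+q(t),\qquad \Delta_{g,\mu}:=\mu^{-1}\operatorname{div}_g\mu\nabla_g,
\end{equation}
with a positive weight $\mu$ and a real potential $q$. We call $A$ \emph{admissible} if there are $C>0$ and $1\leq s<3/(2\alpha)$ such that
\begin{equation}\label{gevrey}
\|\pd_t^jg(t)\|_{C^1(M)}+\|\pd_t^jX(t)\|_{C(M)}+\|\pd_t^jq(t)\|_{C(M)}\leq C^{j+1}j!^s
\end{equation}
for all $j\geq0$ and $t\in[0,T]$. The value $s=3/2$ is allowed for every $\alpha$, so the medium need not be analytic in time. For instance it may be perturbed in a small region during a short period only.

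Let $\Gi$ and $\Go$ be nonempty open subsets of $\pd M$. For $f\in C_0^\infty((0,T)\times\Gi)$ we consider the problem
\begin{equation}\label{ibvp}
\left\{\begin{array}{rcll}
\pd_t^\alpha u+A(t)u&=&0&\text{in }(0,T)\times M,\\
u&=&f&\text{on }(0,T)\times\pd M,\\
u(0,\cdot)&=&0&\text{in }M,
\end{array}\right.
\end{equation}
where $\pd_t^\alpha u(t)=\Gamma(1-\alpha)^{-1}\int_0^t(t-t')^{-\alpha}\pd_{t'}u(t')\,dt'$ is the Caputo derivative. The data of the inverse problem is the partial Dirichlet-to-Neumann (DN) map
$$
\Lambda_Af:=\pd_{\nu(t)}u|_{(0,T)\times\Go},
$$
where $\nu(t)$ is the outward unit normal for $g(t)$. We ask whether $\Lambda_A$ determines $M$ and the coefficients of $A(t)$.

We shall compare $\Lambda_A$ with the \emph{frozen} DN maps. If $-z\in\C$ is not a Dirichlet eigenvalue of $A(t)$ and $h\in C_0^\infty(\Gi)$, we put
$$
N_A(t,z)h:=\pd_{\nu(t)}v|_{\Go},\qquad\text{where}\quad (A(t)+z)v=0,\quad v|_{\pd M}=h.
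$$

\subsection{Physical motivations}

Equation \eqref{ibvp} models subdiffusion, in which particles are trapped for long random times \cite{MK}. Typical media, such as soils and biological tissues, are anisotropic, and they swell, dry out or deform while the diffusion takes place. It is then the evolution of the medium that one wishes to monitor. One cannot simply regard the medium as stationary during each measurement. A short measurement senses the interior only through exponentially small signals, and these are far smaller than the error made by freezing the coefficients.

\subsection{State of the art}

For coefficients independent of time, Kian, Oksanen, Soccorsi and Yamamoto \cite{KOSY} proved that partial DN data for \eqref{ibvp} determine the Riemannian manifold, and the weight and potential up to gauge. They recover boundary spectral data and then apply the Boundary Control method \cite{B,BK,KKL}, which rests on Tataru's unique continuation theorem \cite{T}. Disjoint sets $\Gi$ and $\Go$ are treated in \cite{LO1,LO2}, and \cite{Y} contains recent uniqueness and nonuniqueness results for disjoint data on closed manifolds. For smooth metrics and $d\geq3$, the recent preprint \cite{O} shows that the elliptic DN map at zero frequency already determines the metric.

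These results do not apply when the coefficients depend on time. For the heat equation, time-dependent lower order terms and isotropic coefficients have been recovered in Euclidean domains, see e.g. \cite{I,CK,F}. For fractional equations, \cite{FK,D} recover time-dependent zero order coefficients of special form. For the wave equation, time-dependent coefficients are determined under analyticity in time and geometric control \cite{E}, or under curvature bounds \cite{AFO}, and there are counterexamples for general Lorentzian metrics \cite{OS}. We know of no earlier result which determines a time-dependent metric on an arbitrary compact manifold from boundary data for a diffusion equation, classical or fractional.

\subsection{Main results}

Our first theorem reduces the time-dependent problem to a family of stationary ones. The operators need not be symmetric, and the sets $\Gi$ and $\Go$ are arbitrary.

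\begin{thm}\label{t-freeze}
Let $\alpha\in(0,1)$ be irrational. For $k=1,2$, let $A_k$ be admissible on $M_k$, where $M_1$ and $M_2$ have the same boundary. If $\Lambda_{A_1}=\Lambda_{A_2}$, then
$$
N_{A_1}(t,z)=N_{A_2}(t,z)
$$
for every $t\in(0,T)$ and every $z\in\C$ at which both sides are defined.
\end{thm}

The second theorem solves the geometric inverse problem.

\begin{thm}\label{t-geom}
In the situation of Theorem \ref{t-freeze}, let $A_k$ be of the form \eqref{weighted}. Assume that $g_1=g_2$, $\mu_1=\mu_2=1$ and $\pd_\nu\mu_1=\pd_\nu\mu_2=0$ on the boundary, and that $\Lambda_{A_1}=\Lambda_{A_2}$. Let $t\in(0,T)$.
\begin{enumerate}[(i)]
\item If $\overline{\Gi}\cap\overline{\Go}\neq\emptyset$, there are an isometry $\Phi_t:(M_1,g_1(t))\to(M_2,g_2(t))$ and a positive function $\kappa_t\in C^\infty(M_1)$ such that
$$
\mu_2(t)\circ\Phi_t=\kappa_t^{-2}\mu_1(t),\qquad
q_2(t)\circ\Phi_t=q_1(t)-\kappa_t\Delta_{g_1(t),\mu_1(t)}\kappa_t^{-1}.
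$$
\item Let $\Gi$ and $\Go$ be arbitrary, and let $\mu_k=1$ and $q_k=0$. Suppose that every normalized Dirichlet eigenfunction $\varphi$ of $A_k(t)$, $k=1,2$, with eigenvalue $E$, satisfies the Hassell--Tao inequality $E\leq C\|\pd_\nu\varphi\|^2_{L^2(\Gi)}$. Then $(M_1,g_1(t))$ and $(M_2,g_2(t))$ are isometric.
\end{enumerate}
\end{thm}

Within a conformal class there is no ambiguity from changes of variables.

\begin{cor}\label{c-conf}
Under the assumptions of Theorem \ref{t-geom}, suppose that $M_1=M_2$, that $\Gi\cap\Go\neq\emptyset$, and that $g_2(t)$ is conformal to $g_1(t)$ for all $t$. Then $g_1=g_2$. If in addition $\mu_1=\mu_2$, then $q_1=q_2$.
\end{cor}

\subsection{Comments}

The results are local in time. To reach a conclusion at $t_0$, we use only inputs and observations in an arbitrarily short interval around $t_0$.

They also depend on the fractional character of the equation. Take $\alpha=1$, $A_1=-\Delta_g$ and $b=(t-t_0)b_0(x)$, where $b_0\geq0$ is smooth, nonzero and supported away from $\pd M$. The substitution $u\mapsto e^bu$ shows that $A_1$ and $A_2=e^bA_1e^{-b}-b_0$ have the same DN map. Both are of the form \eqref{weighted}, but $A_2(t_0)=A_1-b_0$ has a smaller first eigenvalue than $A_1$. So Theorems \ref{t-freeze} and \ref{t-geom}(i) fail for the heat equation.

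Some questions are left open. We do not treat rational orders, orders larger than one, or coefficients which are merely smooth in time. We do not prove that the isometry $\Phi_t$ can be chosen independent of $t$, except in the case of Corollary \ref{c-conf}.

Here is the idea of the proof. On functions of the form $e^{\tau t}U(t)$, the Caputo derivative acts as
$$
z(1+w\pd_t)^\alpha,\qquad z=\tau^\alpha,\quad w=\tau^{-1}.
$$
Regard $z$ and $w$ as independent variables. The frozen problem corresponds to $w=0$, while the data give information on the curve $w=z^{-1/\alpha}$ for large $z$. One turn of $z$ around the origin multiplies $w$ by $e^{-2\pi i/\alpha}$. If $\alpha$ is irrational, repeated turns produce infinitely many values of $w$ for the same $z$, and this should determine what happens at $w=0$.

There are two obstacles. First, each turn crosses the spectrum, where the DN map has poles and its expansion in $w$ breaks down. We use Carleman estimates to replace the difference of the two DN maps by an equivalent operator without poles. Second, the expansion in $w$ diverges, and the information carried by the data deteriorates at each turn. We use a Borel transform to convert the estimate obtained after any fixed number of turns into an exact identity.

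Irrationality of the order has been exploited in inverse source problems with time-independent coefficients, see Janno \cite{J}. The idea of turning around the branch point of $\tau^\alpha$ comes from this line of work. Our Borel transform argument is modelled on the relative Watson lemma of Malgrange and Ramis \cite{MR}.

\subsection{Outline}

Section \ref{s-set} recalls the stationary results and prepares the Carleman estimates. In Section \ref{s-dir} we study \eqref{ibvp} and approximate it by a model problem for polynomials in time. Theorem \ref{t-freeze} is proved in Section \ref{s-proof}, and its geometric consequences in Section \ref{s-geom}.

\section{The settings}\label{s-set}

\subsection{The stationary problem}

We shall use the following known result.

\begin{prop}\label{p-stat}
Let $A_1$ and $A_2$ be smooth operators of the form \eqref{weighted} which are independent of time and normalized on the boundary as in Theorem \ref{t-geom}. Assume that their maps $N_{A_k}(z)$ coincide for all $z$ outside the two spectra. Then statements (i) and (ii) of Theorem \ref{t-geom} hold for $A_1$ and $A_2$. If $\Gi\cap\Go\neq\emptyset$, the isometry in (i) may be taken to be the identity on $\Gi\cap\Go$.
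\end{prop}

Indeed, by the Laplace transform in time, the two stationary fractional equations have the same DN map. Hence (i) and (ii) are Theorems 1.2 and 5.3 of \cite{KOSY}, which rely on \cite{KKL,LO1,LO2}. The condition $q_k\geq0$ required there is met after adding the same constant to both potentials. The last assertion is part of the reconstruction from data on a piece of the boundary, see \cite[Section 4.4]{KKL}.

\subsection{Technical tools}

Until the end of Section \ref{s-proof}, $A_1$ and $A_2$ are admissible. We fix $t_0\in(0,T)$ and translate time so that $t_0=0$. The interval $(0,T)$ becomes an interval $I=(t_-,t_+)$ containing $0$. After increasing $s$ we may assume that
$$
3/2\leq s<3/(2\alpha).
$$
Put $B_k(t)u:=\pd_{\nu_k(t)}u|_{\Go}$. Gevrey classes are stable under products and analytic functions. So there is $C_0\geq1$ such that the coefficients of $\pd_t^jA_k(t)$ and $\pd_t^jB_k(t)$ are bounded by $C_0^{j+1}j!^s$.

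Sobolev norms are taken with respect to fixed metrics, and $\tr$ denotes restriction to the boundary. Let $\cF$ be the closure of $C_0^\infty(\Gi)$ in $H^{3/2}(\pd M)$, and put
$$
\cU_k:=\{u\in H^2(M_k);\ \tr u\in\cF\},\qquad \cV_k:=H^2(M_k)\cap H_0^1(M_k).
$$
We fix bounded right inverses $\ell_k:\cF\to\cU_k$ of $\tr$. By standard elliptic theory there is $z_0\geq1$ such that $A_k(t)+z:\cV_k\to L^2(M_k)$ is invertible for
$$
z\in\Sigma:=\{z\in\C;\ |z|\geq z_0,\ |\arg z|\leq3\pi/4\},
$$
with
\begin{equation}\label{res}
\|v\|_{H^2}+|z|\,\|v\|_{L^2}\leq C\|(A_k(t)+z)v\|_{L^2},\qquad v\in\cV_k,
\end{equation}
uniformly in $t$.

\medskip
\noindent\textbf{Carleman estimates.}
Let $P$ be the sum of $-\Delta_g$ and smooth lower order terms on a compact connected manifold with boundary. Let $O$ be a nonempty open subset of the interior and $S$ a nonempty open subset of the boundary. The global Carleman estimates of \cite{FI} (see also \cite{LLR}) provide smooth real functions $\phi$ and $\phi'$ such that, for all large $\lambda$ and all $v\in H^2\cap H_0^1$,
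\begin{align}
\lambda^{3/2}\|e^{\lambda\phi}v\|_{L^2}&\leq C\|e^{\lambda\phi}Pv\|_{L^2}+C\lambda^{3/2}\|e^{\lambda\phi}v\|_{L^2(O)},\label{car1}\\
\lambda^{3/2}\|e^{\lambda\phi'}v\|_{L^2}&\leq C\|e^{\lambda\phi'}Pv\|_{L^2}+C\lambda^{1/2}\|e^{\lambda\phi'}\pd_\nu v\|_{L^2(S)}.\label{car2}
\end{align}
For a smooth real function $\phi$ and $\lambda\geq1$ we write
$$
\|F\|_\phi:=\|e^{\lambda\phi}F\|_{L^2},\qquad
[u]_\phi:=\lambda^{3/2}\|e^{\lambda\phi}u\|_{L^2}+\lambda^{-1/2}\|e^{\lambda\phi}u\|_{H^2}.
$$
Let $Q$ be a second order operator with coefficients bounded by one. Interpolation and the trace inequality give
\begin{equation}\label{bdd}
\|Qu\|_\phi\leq C\lambda^{1/2}[u]_\phi,\qquad
\|e^{\lambda\phi}\nabla v\|_{L^2(\pd M)}\leq C[v]_\phi,
\end{equation}
for $u\in H^2$ and $v\in H^2\cap H_0^1$. The elliptic estimate applied to $e^{\lambda\phi}v$, followed by interpolation, gives
\begin{equation}\label{ell}
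[v]_\phi\leq C\lambda^{-1/2}\|Pv\|_\phi+C\lambda^{3/2}\|v\|_\phi,\qquad v\in H^2\cap H_0^1.
\end{equation}
Put $\cY:=L^2(M_2)\times L^2(\Go)$ and
$$
\|(F,\psi)\|_\phi:=\|F\|_\phi+\lambda^{1/2}\|e^{\lambda\phi}\psi\|_{L^2(\Go)}.
$$

\begin{lem}\label{l-inv}
There are smooth functions $\phi_k$ on $M_k$ and a constant $C$ such that the following holds for all large $\lambda$.
\begin{enumerate}[(a)]
\item $A_1(0):\cU_1\to L^2(M_1)$ has a linear right inverse $E_0$ with $[E_0F]_{\phi_1}\leq C\|F\|_{\phi_1}$.
\item $(A_2(0),B_2(0)):\cV_2\to\cY$ has a linear left inverse $G_0$ with $[G_0y]_{\phi_2}\leq C\|y\|_{\phi_2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Enlarge $M_1$ to a smooth manifold $\widetilde M$ by pushing the boundary outwards over a compact subset of $\Gi$. Extend $A_1(0)$ to an operator $P$ of the same type on $\widetilde M$, and choose a ball $O\subset\widetilde M\setminus M_1$. Let $\phi$ be the weight in \eqref{car1} for the transpose $P^t$.

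Extend $F\in L^2(M_1)$ by zero. By \eqref{car1} and the Riesz representation theorem, there are $u\in L^2(\widetilde M)$ and $b\in L^2(O)$, depending linearly on $F$, such that
$$
\int Fv=\int u\,P^tv+\int_O bv\quad\text{for all }v\in H^2\cap H_0^1(\widetilde M),
$$
and
$$
\lambda^{3/2}\|u\|_{-\phi}+\|b\|_{-\phi}\leq C\|F\|_{-\phi}.
$$
By elliptic regularity, $u\in H^2\cap H_0^1(\widetilde M)$ and $Pu=F-1_Ob$. Then \eqref{ell} gives $[u]_{-\phi}\leq C\|F\|_{-\phi}$. The trace of $u$ on $\pd M_1$ has compact support in $\Gi$. So we may take $\phi_1=-\phi$ and $E_0F=u|_{M_1}$.

(b) By \eqref{car2} and \eqref{ell} there is $\phi_2$ such that $[v]_{\phi_2}\leq C\|(A_2(0)v,B_2(0)v)\|_{\phi_2}$ on $\cV_2$. The norm on $\cY$ is equivalent to a Hilbert norm, uniformly in $\lambda$. We let $G_0$ be the orthogonal projection onto the closed range, followed by the inverse.
\end{proof}

\medskip
\noindent\textbf{Two facts from complex analysis.}
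We use the two-constants theorem for holomorphic functions with values in a Banach space. It holds because the logarithm of the norm of such a function is subharmonic. We also use the following classical fact, see e.g. \cite[Theorem A.2.2]{S}. If $W\in C([0,2K])$, then
\begin{equation}\label{lap}
\int_0^{2K}e^{-\omega\sigma}W(\sigma)\,d\sigma=O(e^{-K\omega})\ \text{ as }\omega\to+\infty
\quad\Longrightarrow\quad W=0\text{ on }[0,K].
\end{equation}

\section{Analysis of the direct problem}\label{s-dir}

\subsection{Well-posedness}

Functions are extended by zero to $t<t_-$. The Caputo derivative then coincides with the convolution operator
\begin{equation}\label{marchaud}
\pd_t^\alpha v(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_{-\infty}^t\frac{v(t)-v(t')}{(t-t')^{1+\alpha}}\,dt',
\end{equation}
whose Laplace symbol is $p^\alpha$. The next result is standard, see \cite{Z,KRY}.

\begin{prop}\label{p-wp}
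For $F\in L^2(I;L^2(M_k))$, the equation $\pd_t^\alpha v+A_k(t)v=F$ has a unique solution $v\in L^2(I;\cV_k)$ with $\pd_t^\alpha v\in L^2(I;L^2(M_k))$. There is a constant $C$ such that, for all $t_1\in I$,
\begin{equation}\label{maxreg}
\|v\|_{L^2(t_-,t_1;H^2)}\leq C\|F\|_{L^2(t_-,t_1;L^2)}.
\end{equation}
\end{prop}

We recall the argument. Work in $L^2$ with the weight $e^{-bt}$ and $b$ large. For frozen coefficients, \eqref{res} and Plancherel's theorem give a causal inverse which controls $\|v\|_{H^2}+b^\alpha\|v\|_{L^2}$. These inverses are patched together by a fine partition of unity in time. By \eqref{marchaud}, the commutators of $\pd_t^\alpha$ with the cutoffs are bounded on $L^2$ uniformly in $b$, so they are absorbed when $b$ is large. Causality gives \eqref{maxreg}.

Applying the proposition to $u-\ell_kf$, we see that \eqref{ibvp} is well posed. By density, the equality $\Lambda_{A_1}=\Lambda_{A_2}$ extends to all $f\in C_0^\infty(I;\cF)$.

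\subsection{A polynomial model}

Let $n\geq1$. For a Banach space $Y$, let $Y[n]$ be the space of polynomials $y=\sum_{j<n}y_jt^j$ with coefficients in $Y$. We equip it with the norms
$$
|y|_\varrho:=\sum_{j<n}\|y_j\|\varrho^j,\qquad\varrho>0.
$$
The corresponding operator norms are written $\|\cdot\|_\varrho$. The norm of an operator from $|\cdot|_{\varrho}$ to $|\cdot|_{\varrho'}$ is written $\|\cdot\|_{\varrho\to\varrho'}$. An operator independent of $t$ acts on each coefficient, with unchanged norm.

For a polynomial $U$, let $\sA_kU$ and $\sB_kU$ be the Taylor polynomials of degree less than $n$ at $t=0$ of $A_k(t)U(t)$ and $B_k(t)U(t)$. With a small constant $\eps\leq1/(8C_0)$, to be fixed below, we put
\begin{equation}\label{radii}
r:=\eps n^{1-s},\qquad w_0:=\eps r/n=\eps^2n^{-s}.
\end{equation}
From now on $\varrho\in\{r,4r\}$ and $|w|\leq w_0$. Since $j!\leq n^{j-1}$ for $1\leq j<n$, we have
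\begin{equation}\label{taylor}
\sum_{j=1}^{n-1}C_0^{j+1}j!^{s-1}\varrho^j\leq2C_0^2\varrho .
\end{equation}
Hence $\|\sA_k-A_k(0)\|_\varrho\leq C\varrho$ from $H^2$ to $L^2$, and the same holds for $\sB_k-B_k(0)$. Moreover $\|w\pd_t\|_\varrho\leq|w|n/\varrho\leq\eps$. The binomial series for $(1+w\pd_t)^\alpha$ terminates on $Y[n]$, and
\begin{equation}\label{binom}
\|(1+w\pd_t)^\alpha-1\|_\varrho\leq1-(1-\eps)^\alpha\leq\eps.
\end{equation}
The model operator is
$$
L_k(z,w):=\sA_k+z(1+w\pd_t)^\alpha:\ H^2(M_k)[n]\to L^2(M_k)[n].
$$

Let $z\in\Sigma$. By \eqref{res}, \eqref{taylor} and \eqref{binom}, we can fix $\eps$, independent of $n$, so that the restriction of $L_k$ to $\cV_k[n]$ is invertible by a Neumann series. Its inverse $L_k^{-1}$ satisfies $\|L_k^{-1}\|_\varrho\leq C$. Thus, for $h\in\cF[n]$, the unique solution of $L_kU=0$ with $\tr U=h$ is
$$
U=\cP_kh:=\ell_kh-L_k^{-1}L_k\ell_kh.
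$$
The difference of the two model DN maps is
$$
\cD_n(z,w):=\sB_1\cP_1-\sB_2\cP_2:\ \cF[n]\to L^2(\Go)[n].
$$
These operators are holomorphic in $(z,w)$, and
\begin{equation}\label{Dbound}
\|\cP_k\|_\varrho+\|\cD_n\|_\varrho\leq C|z|,\qquad z\in\Sigma,\ |w|\leq w_0.
\end{equation}

The first $n$ Taylor coefficients of $\cD_n$ in $w$, evaluated at $t=0$, do not depend on $n$.

\begin{lem}\label{l-coef}
Let $h\in C_0^\infty(\Gi)$, viewed as a constant polynomial. There are holomorphic functions $D_j:\Sigma\to L^2(\Go)$, $j\geq0$, such that
$$
D_0(z)=N_{A_1}(0,z)h-N_{A_2}(0,z)h,\qquad \|D_j(z)\|\leq C^{j+1}(j+1)^{sj}|z|,
$$
and, for all $n\geq1$, $z\in\Sigma$ and $|w|\leq w_0/2$,
\begin{equation}\label{trunc}
\Big\|(\cD_n(z,w)h)(0)-\sum_{j<n}w^jD_j(z)\Big\|\leq C2^{-n}|z|.
\end{equation}
\end{lem}

\begin{proof}
Define smooth functions $u_{k,j}:I\to\cU_k$ recursively by
$$
(A_k(t)+z)u_{k,j}=-z\sum_{i=1}^j\binom{\alpha}{i}\pd_t^iu_{k,j-i},
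$$
with $\tr u_{k,0}=h$ and $\tr u_{k,j}=0$ for $j\geq1$. Put
$$
D_j(z):=B_1(0)u_{1,j}(0)-B_2(0)u_{2,j}(0).
$$
The coefficient of $w^j$ in $\cP_kh$ satisfies the same recursion with $\sA_k$ in place of $A_k(t)$. The operator $\sA_k+z$ is triangular with respect to the degree in $t$, and $\pd_t^i$ lowers the degree by $i$. By induction on $j$, this coefficient agrees with the Taylor series of $u_{k,j}$ modulo $t^{n-j}$.

Therefore $D_j(z)$ is the coefficient of $w^j$ in $(\cD_n(z,w)h)(0)$ whenever $j<n$. Cauchy's inequalities on $|w|=w_0$ and \eqref{Dbound} give \eqref{trunc}. With $n=j+1$ they give the bound for $D_j$.
\end{proof}

\subsection{Approximation of the normal derivative}

Choose $\gamma$ with
$$
\frac23<\gamma<\frac1{\alpha s}.
$$
Let $R$ be a large parameter and take $n:=\lceil R^\gamma\rceil$. Then, as $R\to\infty$,
\begin{equation}\label{scales}
R^{2/3}=o(n),\qquad n^s=o(R^{1/\alpha}).
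\end{equation}
In particular $R^{-1/\alpha}=o(w_0)$. Below, the positive constants $C$ and $c$ do not depend on $R$.

\begin{prop}\label{p-phys}
If $\Lambda_{A_1}=\Lambda_{A_2}$, then for all large $R$,
$$
\|\cD_n(z,z^{-1/\alpha})\|_{4r\to r}\leq e^{-cn},\qquad z\in[R,2R].
$$
\end{prop}

\begin{proof}
Put $\tau=z^{1/\alpha}$. By \eqref{radii} and \eqref{scales} we have $\tau r\geq10n$ and $[-2r,2r]\subset I$ for large $R$. Let $h\in\cF[n]$ with $|h|_{4r}=1$. Put $U_k=\cP_k(z,\tau^{-1})h$, so that $|U_k|_{4r}\leq CR$.

Write $U_k=\sum_jU_{k,j}t^j$. For $|t|\leq2r$, Taylor's formula gives
\begin{align}
\|A_k(t)U_k(t)-(\sA_kU_k)(t)\|_{L^2}
&\leq C\sum_{j<n}(C_0n^{s-1})^{n-j}(2r)^n\|U_{k,j}\|_{H^2}\notag\\
&\leq CR\,2^{-n}.\label{rem}
\end{align}
The same bound holds for $B_k(t)U_k(t)-(\sB_kU_k)(t)$.

Differentiating the identity $\pd_t^\alpha e^{\tau t}=\tau^\alpha e^{\tau t}$ with respect to $\tau$, we find that the operator \eqref{marchaud} satisfies
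$$
\pd_t^\alpha(e^{\tau t}U_k)=e^{\tau t}z(1+\tau^{-1}\pd_t)^\alpha U_k=-e^{\tau t}\sA_kU_k.
$$
Take a smooth $\chi:\R\to[0,1]$ with $\chi=0$ for $t\leq-2r$, $\chi=1$ for $t\geq-3r/2$, and $|\chi'|\leq C/r$. Then $v_k:=\chi e^{\tau t}U_k$ satisfies
$$
F_k:=(\pd_t^\alpha+A_k(t))v_k=[\pd_t^\alpha,\chi](e^{\tau t}U_k)+\chi e^{\tau t}\big(A_k(t)U_k-\sA_kU_k\big).
$$
By \eqref{marchaud}, the commutator involves only the values of $e^{\tau t'}U_k(t')$ for $t'\leq-3r/2$. Its kernel is bounded by $C\min(1,(t-t')/r)(t-t')^{-1-\alpha}$. We also have $\|U_k(t')\|\leq CRe^{n|t'|/r}$. The commutator is therefore bounded in $L^2(M_k)$ by
$$
Cr^{-\alpha}R\,e^{-\frac32(\tau r-n)}\leq R^Ce^{-n}.
$$
Together with \eqref{rem}, this shows that
$$
\|F_k(t)\|_{L^2}\leq R^C2^{-n}e^{\tau t_1}\qquad\text{for }t\leq t_1,\quad t_1\in[0,r].
$$

Choose $f\in C_0^\infty(I;\cF)$ equal to $\chi e^{\tau t}h$ for $t\leq r$, and let $u_k$ solve \eqref{ibvp} for $A_k$. For $t\leq r$, the difference $v_k-u_k$ vanishes on the boundary. So \eqref{maxreg} yields
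$$
\|v_k-u_k\|_{L^2(t_-,t_1;H^2)}\leq R^C2^{-n}e^{\tau t_1}.
$$
By hypothesis, $B_1(t)u_1=B_2(t)u_2$. Hence the polynomial $p:=\cD_n(z,\tau^{-1})h$ has norm at most $R^C2^{-n}$ in $L^2(t_1-\tau^{-1},t_1;L^2(\Go))$, for every $t_1\in[0,r]$. We cover $[0,r]$ by at most $R^C$ such intervals and use the inequality $\sup_{[0,r]}\|p\|\leq nr^{-1/2}\|p\|_{L^2(0,r)}$, valid in degree less than $n$. This gives
$$
\|p(t)\|\leq R^C2^{-n},\qquad t\in[0,r].
$$
On the other hand, $\|p(t)\|\leq CR$ in the complex disc $|t|\leq4r$, by \eqref{Dbound}. The two-constants theorem gives $\|p(t)\|\leq e^{-cn}$ for $|t|\leq2r$. By Cauchy's inequalities, $|p|_r\leq2e^{-cn}$.
\end{proof}

\section{Proof of Theorem \ref{t-freeze}}\label{s-proof}

We keep $R$, $n$, $r$ and $w_0$ as above and proceed in five steps.

\medskip
\noindent\textit{Step 1: One-sided inverses across the spectrum.}
Put $\lambda:=C_1R^{2/3}$, where $C_1$ is a large constant. Since $s\geq3/2$, \eqref{scales} gives
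\begin{equation}\label{lambda}
\lambda=o(n),\qquad r\lambda^{1/2}\leq\eps(\lambda/n)^{1/2}=o(1).
\end{equation}
Let $|z|\leq4R$ and $|w|\leq w_0$. We stress that $-z$ may now be an eigenvalue. Let $E_0$ and $G_0$ be given by Lemma \ref{l-inv}. For the moment we measure the coefficients of polynomials in the weighted norms of that lemma. We have
$$
L_1E_0-\mathrm{Id}=(\sA_1-A_1(0))E_0+z(1+w\pd_t)^\alpha E_0.
$$
By \eqref{bdd}, \eqref{taylor} and \eqref{binom},
$$
\|L_1E_0-\mathrm{Id}\|_\varrho\leq Cr\lambda^{1/2}+CR\lambda^{-3/2}.
$$
In the same way, the operator
$$
\sL:=(L_2,\sB_2):\cV_2[n]\to\cY[n]
$$
satisfies $\|G_0\sL-\mathrm{Id}\|_\varrho\leq Cr\lambda^{1/2}+CR\lambda^{-3/2}$. We fix $C_1$ so that both bounds are at most $1/2$ for large $R$. Then
$$
E:=E_0(L_1E_0)^{-1},\qquad G:=(G_0\sL)^{-1}G_0
$$
are holomorphic in $(z,w)$, and
$$
L_1E=\mathrm{Id},\qquad G\sL=\mathrm{Id}.
$$
We now return to unweighted norms, in which $\|E\|_\varrho+\|G\|_\varrho\leq e^{C\lambda}$ for both values of $\varrho$.

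\medskip
\noindent\textit{Step 2: Removal of the poles.}
The operator $\Pi:=\mathrm{Id}-EL_1$ is a projection of $\cU_1[n]$ onto the kernel of $L_1$. Define $\mathcal J:\cU_1[n]\to\cY[n]$ by
$$
\mathcal JU:=\big(-L_2\ell_2\tr U,\ \sB_1U-\sB_2\ell_2\tr U\big),
$$
and put
$$
\cM(z,w):=(\mathrm{Id}-\sL G)\,\mathcal J\,\Pi .
$$
This operator measures how far the Cauchy data of solutions on $M_1$ are from being Cauchy data of solutions on $M_2$. It is holomorphic in the whole bidisc $|z|<4R$, $|w|<w_0$, where
\begin{equation}\label{Mbound}
\|\cM\|_{4r\to r}\leq\|\cM\|_{4r}\leq e^{C\lambda}.
\end{equation}

For $z\in[R,2R]$, we claim that $\cM$ and $\cD_n$ control each other. Let $U\in\cU_1[n]$ with $L_1U=0$, and put $h=\tr U$. Then $U=\cP_1h$. The polynomial $V:=\cP_2h-\ell_2h$ belongs to $\cV_2[n]$, and the definitions give
$$
\mathcal JU=\sL V+\iota\,\cD_nh,\qquad\text{where }\iota\psi:=(0,\psi).
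$$
Since $(\mathrm{Id}-\sL G)\sL=0$, it follows that
\begin{equation}\label{MD}
\cM=(\mathrm{Id}-\sL G)\,\iota\,\cD_n\tr\Pi .
\end{equation}
Conversely, put $\Xi(F,\psi):=\psi-\sB_2L_2^{-1}F$. Then $\Xi\sL=0$ and $\Xi\iota=\mathrm{Id}$. Moreover $\Pi\cP_1=\cP_1$ and $\tr\cP_1=\mathrm{Id}$. Hence \eqref{MD} implies
\begin{equation}\label{DM}
\cD_n=\Xi\,\cM\,\cP_1 .
\end{equation}
In \eqref{MD} and \eqref{DM} we estimate the factors on the right of $\cD_n$ or $\cM$ in $\|\cdot\|_{4r}$, and those on the left in $\|\cdot\|_r$. For $z\in[R,2R]$ and $|w|\leq w_0$ we obtain
\begin{equation}\label{equiv}
e^{-C\lambda}\|\cD_n\|_{4r\to r}\leq\|\cM\|_{4r\to r}\leq e^{C\lambda}\|\cD_n\|_{4r\to r}.
\end{equation}

\medskip
\noindent\textit{Step 3: Analytic continuation around the origin.}
Consider the function
$$
\zeta\mapsto\cM\big(Re^\zeta,R^{-1/\alpha}e^{-\zeta/\alpha}\big)
$$
in the strip $|\re\zeta|<\log4$. Since $R^{-1/\alpha}=o(w_0)$, it is defined and holomorphic there for large $R$. We measure it in $\|\cdot\|_{4r\to r}$. By \eqref{Mbound} it is bounded by $e^{C\lambda}$. On the segment $[0,\log2]$ it is bounded by $e^{C\lambda-cn}$, by Proposition \ref{p-phys} and \eqref{equiv}.

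Fix an integer $m\geq1$ and put
$$
\xi_m:=e^{-2\pi im/\alpha}.
$$
The harmonic measure of the segment, seen from $\zeta=2\pi im$, is positive and independent of $R$. The two-constants theorem and \eqref{equiv} therefore give $c_m>0$ such that
$$
\|\cD_n(R,\xi_mR^{-1/\alpha})\|_{4r\to r}\leq e^{C\lambda-c_mn}.
$$
Fix $h\in C_0^\infty(\Gi)$, and let $D_j$ be as in Lemma \ref{l-coef}. We use \eqref{trunc} and $\lambda=o(n)$, and decrease $c_m$. For all $R$ larger than a number depending on $m$, we get
\begin{equation}\label{null}
\Big\|\sum_{j<n}\xi_m^j\,R^{-j/\alpha}D_j(R)\Big\|\leq e^{-c_mn}.
\end{equation}

\medskip
\noindent\textit{Step 4: Borel transform.}
The constants in \eqref{null} are not uniform in $m$. We now turn this estimate into an exact identity. Put $\beta:=3/(2\alpha)>s$ and $\omega_0:=z_0^{2/3}$. If $\re\omega\geq\omega_0$, then $\omega^{3/2}\in\Sigma$. Fix $\psi\in L^2(\Go)$ and define
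$$
H_j(\omega):=\omega^{-4-\beta j}\int_{\Go}D_j(\omega^{3/2})\,\psi,\qquad\re\omega\geq\omega_0.
$$
By Lemma \ref{l-coef}, $|H_j(\omega)|\leq C^{j+1}(j+1)^{sj}|\omega|^{-2-\beta j}$. So $H_j$ is the Laplace transform of the continuous function
$$
W_j(\sigma):=\frac1{2\pi i}\int_{\re\omega=b}e^{\sigma\omega}H_j(\omega)\,d\omega,\qquad\sigma\geq0,
$$
which does not depend on $b\geq\omega_0$. For every such $b$ we have
\begin{equation}\label{Wbound}
|W_j(\sigma)|\leq C^{j+1}(j+1)^{sj}\,b^{-\beta j}e^{b\sigma}.
\end{equation}
The choice $b=j+\omega_0$ gives
\begin{equation}\label{Wdecay}
|W_j(\sigma)|\leq Ce^{\omega_0\sigma}\big(Ce^\sigma(j+1)^{s-\beta}\big)^j.
\end{equation}
Since $s<\beta$, the series
$$
W(\xi,\sigma):=\sum_{j\geq0}\xi^jW_j(\sigma)
$$
converges locally uniformly on $\C\times[0,\infty)$ and is entire in $\xi$.

We claim that $W(\xi_m,\cdot)=0$. Fix $K>0$. Let $\omega=R^{2/3}$, so that $\omega^\beta=R^{1/\alpha}$. By \eqref{scales} we have $\omega=o(n)$ and $n^s=o(\omega^\beta)$. Write $W_{<n}:=\sum_{j<n}\xi_m^jW_j$. We have three estimates as $R\to\infty$.

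First, \eqref{null} gives
$$
\int_0^\infty e^{-\omega\sigma}W_{<n}(\sigma)\,d\sigma=\sum_{j<n}\xi_m^jH_j(\omega)=O(e^{-c_mn}).
$$
Second, \eqref{Wbound} with $b=\omega/2$ gives
$$
|W_{<n}(\sigma)|\leq Ce^{\omega\sigma/2}\sum_{j<n}(Cn^s\omega^{-\beta})^j\leq Ce^{\omega\sigma/2}.
$$
So the part $\sigma\geq2K$ of the integral above is $O(e^{-K\omega})$. Third, \eqref{Wdecay} shows that $W(\xi_m,\cdot)-W_{<n}=O(e^{-n})$ uniformly on $[0,2K]$.

Since $\omega=o(n)$, these estimates together imply
$$
\int_0^{2K}e^{-\omega\sigma}W(\xi_m,\sigma)\,d\sigma=O(e^{-K\omega}).
$$
By \eqref{lap}, $W(\xi_m,\cdot)$ vanishes on $[0,K]$. As $K$ is arbitrary, the claim follows.

\medskip
\noindent\textit{Step 5: End of the proof.}
Because $\alpha$ is irrational, the numbers $\xi_m$, $m\geq1$, are dense in the unit circle. For each $\sigma$ the entire function $W(\cdot,\sigma)$ vanishes at these points, so it vanishes identically. In particular $W_0=0$, and hence $H_0=0$. Since $\psi$ is arbitrary, $D_0(z)=0$ for all large positive $z$. By Lemma \ref{l-coef} this means that
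$$
N_{A_1}(t_0,z)h=N_{A_2}(t_0,z)h
$$
for such $z$, where we have returned to the original time variable. Both sides are meromorphic in $z\in\C$. As $h\in C_0^\infty(\Gi)$ and $t_0\in(0,T)$ were arbitrary, Theorem \ref{t-freeze} is proved.\qed

\section{Results on Riemannian manifolds}\label{s-geom}

\begin{proof}[Proof of Theorem \ref{t-geom}]
Fix $t\in(0,T)$. By Theorem \ref{t-freeze}, the stationary operators $A_1(t)$ and $A_2(t)$ have the same partial DN map at every spectral parameter. Proposition \ref{p-stat} gives both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-conf}]
Fix $t\in(0,T)$ and put $S=\Gi\cap\Go$. By Theorem \ref{t-freeze} and Proposition \ref{p-stat}, we may take $\Phi=\Phi_t$ to be the identity on $S$. Since $g_2(t)$ is conformal to $g_1(t)$, we have $\Phi^*g_1(t)=e^{2\theta}g_1(t)$ for some smooth function $\theta$.

As $\Phi$ fixes $S$ pointwise, we have $\theta=0$ and $d\Phi=\mathrm{Id}$ along $S$. For the same reason $S$ has the same second fundamental form for $g_1(t)$ and for $e^{2\theta}g_1(t)$, so $\pd_\nu\theta=0$ on $S$. Thus $\Phi$ agrees with the identity to second order along $S$. If $d\geq3$, a conformal map of a connected manifold is determined by its $2$-jet at one point. If $d=2$, the map $\Phi$ is holomorphic in isothermal coordinates and fixes an arc. In both cases $\Phi$ is the identity.

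Therefore $g_1(t)=g_2(t)$. If $\mu_1=\mu_2$, then Theorem \ref{t-geom}(i) gives $\kappa_t=1$, and hence $q_1(t)=q_2(t)$.
\end{proof}

\end{document}
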